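\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbf C}}
\newcommand{\F}{{\mathbf F}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Gm}{{\mathbf G_m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\ov}[1]{{\overline{#1}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Uniform specializations of families of abelian varieties]
{Uniform specializations of one-parameter\\ families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
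Let $A$ be a geometrically simple, principally polarized abelian variety of
dimension $g$ over a number field. We show that the Galois group of $A[\ell]$
contains $\Sp_{2g}(\F_\ell)$ once $\ell$ exceeds a bound which depends only on
$g$ and on a Szpiro-type ratio, formed with the primes of toric rank one.
We apply this to one-parameter families with a nodal fiber, and obtain a form of
Hilbert's irreducibility theorem in which one finite exceptional set serves
for all torsion levels at once. For instance, if the fiber at $0$ is nodal, then
the adelic Galois image has bounded index at all but finitely many squarefree
integers. With three nodal fibers the index is bounded outside a set containing
$O(B^\varepsilon)$ rational numbers of height at most $B$, and the $abc$
conjecture with any exponent makes this set finite, over every number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

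Let $K$ be a number field, and let $\mathcal A\to U$ be a principally polarized
abelian scheme of relative dimension $g\ge1$ over a non-empty open subset $U$ of
$\PP^1_K$. The points of order $n$ on $\mathcal A$ are cut out by a one-parameter
family of polynomials, to which Hilbert's irreducibility theorem applies. Hajir
and Wong \cite{hw} studied the situation in which the exceptional set in that
theorem is finite, their examples being the generalized Laguerre polynomials and
the modular equation. They fix the polynomial, estimate the genus of its
resolvent curves, and invoke Faltings' theorem. The finite set so obtained
depends on $n$. Our subject is the existence of a \emph{single} finite set which
works for every $n$.

For $\alpha\in U(K)$ write $G_\alpha\subset\GSp_{2g}(\widehat\Z)$ for the image of
$\gal(\ov K/K)$ acting on the torsion of the fiber $A_\alpha$, and put
\[
I(\alpha)=[\GSp_{2g}(\widehat\Z):G_\alpha]\le\infty .
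\]
Suppose that
\begin{itemize}
\item[(M)] the geometric monodromy group of $\mathcal A$ is Zariski dense in
$\Sp_{2g}$.
\end{itemize}
The problem is to bound $I(\alpha)$ outside a finite set of $\alpha$. Note that
$\Sp_{2g}(\Z_\ell)$ has no proper closed subgroup of index less than $\ell$. So if
all prime factors of $n$ exceed $I(\alpha)$, then the Galois group of
$A_\alpha[n]$ contains $\Sp_{2g}(\Z/n)$, and the points of order $n$ are all
conjugate. For $g=1$ this is a case of Serre's uniformity question \cite{serre}.

Each prime separately is understood. Cadoret and Tamagawa \cite{ct} bound the
$\ell$-adic index outside a finite set, for fixed $\ell$. Ellenberg, Hall and
Kowalski \cite{ehk} show that for each large $\ell$, only finitely many fibers
have a mod $\ell$ image not containing $\Sp_{2g}(\F_\ell)$. When all primes are
taken together, sieve methods bound $I(\alpha)$ on a set of density one
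\cite{lstx}, \cite{zywina}. Our approach uses neither resolvent curves of large
level nor a sieve. It rests on an inequality for a single abelian variety.

Let $A/K$ be principally polarized of dimension $g$. Call a prime $\p$ of $K$
\emph{nodal} if $A$ has semistable reduction of toric rank one at $\p$; this is
the reduction type of the Jacobian of an irreducible curve with one node. Call a
rational prime $\ell$ \emph{exceptional} if the Galois image on $A[\ell]$ does not
contain $\Sp_{2g}(\F_\ell)$. With $h_F$ the stable Faltings height, set
\[
h(A)=\max\{1,h_F(A)\},\qquad
r(A)=\frac1{[K:\Q]}\sum_{\p\text{ nodal}}\log N\p,\qquad
\sigma(A)=2+\frac{h(A)}{r(A)} .
\]

\begin{thm}\label{thm:main}
For every $g\ge1$ there is a constant $c(g)$ with the following property. Let $A$
be a geometrically simple, principally polarized abelian variety of dimension $g$
over a number field, having at least one nodal prime. Then every exceptional
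prime of $A$ satisfies
\[
\ell\le c(g)\bigl(\sigma(A)\log\sigma(A)\bigr)^g .
\]
\end{thm}

\begin{remark}
Hall \cite{hall} proved that there are finitely many exceptional primes when the
geometric endomorphism ring is $\Z$ and a nodal prime exists. Bounds derived from
isogeny estimates, such as those of Lombardo \cite{lombardo}, grow with the height
of $A$ and the degree of $K$. In Theorem \ref{thm:main} both enter only through
the ratio $\sigma(A)$. If the conductor of $A$ is squarefree and non-trivial,
then $\sigma(A)$ is essentially the Szpiro ratio. So for such $A$ the generalized
Szpiro conjecture implies Serre's uniformity, in every dimension. In all cases we
have $\sigma(A)\le2+[K:\Q]h(A)/\log2$.
\end{remark}

Now return to the family $\mathcal A$. A point of $\PP^1(\ov K)$ is called
\emph{nodal} if the generic fiber has semistable reduction of toric rank one
there. Let $\Sigma$ be the set of nodal points, and $\ov\Sigma$ its closure in
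$\PP^1_{\oo_K}$. For $\alpha\in U(K)$ let $h(\alpha)$ be the absolute logarithmic
height, and put
\[
R(\alpha)=\frac1{[K:\Q]}\sum_{\alpha\bmod\p\ \in\ \ov\Sigma}\log N\p .
\]

\begin{thm}\label{thm:family}
Assume {\rm(M)}, and let $\delta>0$. There is a constant $C=C(\mathcal A,K,\delta)$
such that $I(\alpha)\le C$ for all but finitely many $\alpha\in U(K)$ with
$R(\alpha)\ge\delta h(\alpha)$.
\end{thm}

The condition on $\alpha$ is mild, because $\delta$ may be as small as we like.
By the \emph{weak $abc$ conjecture} for a number field $F$ we mean the existence
of constants $C_1,C_2$ such that every $x\in F\smallsetminus\{0,1\}$ satisfies
$h(x)\le C_1\sum\log N\p+C_2$. Here the sum is over the primes at which $x$
reduces to $0$, $1$ or $\infty$.

\begin{thm}\label{thm:cases}
Assume {\rm(M)}.

{\rm(a)} Let $K=\Q$, let $c\in\Z$ be a nodal point, and fix $k\ge2$. Then
$I(\alpha)$ is bounded on the set of integers $\alpha$ for which $\alpha-c$ is
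$k$-th power free, apart from finitely many of them.

{\rm(b)} Let $K=\Q$ and $\#\Sigma\ge3$. There is a constant $C$ such that, for
every $\varepsilon>0$,
\[
\#\{\alpha\in U(\Q):\ h(\alpha)\le\log B,\ I(\alpha)>C\}
=O_{\mathcal A,\varepsilon}(B^\varepsilon).
\]

{\rm(c)} Let $K$ be any number field and $\#\Sigma\ge3$. If the weak $abc$
conjecture holds for $K(\Sigma)$, then $I(\alpha)$ is bounded on the complement of
a finite subset of $U(K)$.
\end{thm}

\begin{remark}
Theorems \ref{thm:main}, \ref{thm:family} and \ref{thm:cases}(a),(b) are
unconditional. Part (c) is the full solution of the problem for families with
three nodal fibers, but we are not able to remove its hypothesis. It is reported
in \cite{report} that a recent preprint of OpenAI gives a proof of the $abc$
conjecture. We have not examined that preprint, and do not rely on it. Our method
says nothing about families without a nodal fiber. The finite sets in Theorems
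\ref{thm:family} and \ref{thm:cases} come in part from Faltings' theorem, by way
of \cite{ct}, and we do not determine them.
\end{remark}

Here is the idea of the proof of Theorem \ref{thm:main}. As in \cite{hall}, a nodal
prime usually supplies a transvection of $A[\ell]$. If $\ell$ is exceptional, then
these transvections have a common invariant subspace $V\ne0,A[\ell]$. At each of
the primes in question, either $V$ or $V^\perp$ must then lie on the identity
component of the N\'eron model. But on a simple abelian variety, a large finite
subgroup can lie on the identity component only at a set of primes which is small
compared with the height. We prove this last fact by evaluating theta functions
on the subgroup.

The use of torsion points crowded on one component goes back to Hindry and
Silverman \cite{hs}, who bounded the torsion of elliptic curves in terms of the
Szpiro ratio. In higher dimension, see David \cite{david} for archimedean
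degeneration, and Looper and Yap \cite{ly} for function fields. The determinant is
handled by Bost's method of slopes \cite{bost}. What we add is the application to
the pair $V,V^\perp$, which need not be defined over $K$. This turns a method for
bounding torsion into one which controls the whole Galois image.

Section \ref{sec:nodal} contains the local theory, and section \ref{sec:det} the
determinant estimate and the proof of Theorem \ref{thm:main}. Theorems
\ref{thm:family} and \ref{thm:cases} are proved in section \ref{sec:spec}. In
section \ref{sec:hyper} we apply them to hyperelliptic curves built from the
polynomials considered by Hajir and Wong.

\section{Nodal primes}\label{sec:nodal}

In this section $F$ is a finite extension of $\Q_p$ with uniformizer $\pi$, and
$A/F$ is principally polarized of dimension $g$, with semistable reduction of
toric rank one. Let $n$ be the number of geometric components of the special fiber
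of the N\'eron model. After an unramified extension we may assume that the torus
is split.

We recall Raynaud's uniformization \cite{bl}, \cite[Ch.~II]{fc}. There is an
extension
\[
1\to\Gm\to G\to B\to0
\]
over $\oo_F$, with $B$ a principally polarized abelian scheme of dimension $g-1$,
such that $A^{\rm an}=G^{\rm an}/y^\Z$. Here $y=\pi^ny_0$, with $\pi^n\in\Gm(F)$ and
$y_0\in G(\oo_F)$. Put $q=\pi^n$. Every $x\in G(\ov F)$ can be written as $zx_0$
with $z\in\ov F^\times$ and $x_0$ integral, and we set
\[
u(x)=\log|z|/\log|q|.
\]
This induces a homomorphism $u:A(\ov F)\to\Q/\Z$. Its kernel consists of the points
which reduce to the identity component, and it maps $A[D]$ onto $\frac1D\Z/\Z$ for
every $D\ge1$.

\begin{lem}\label{lem:trans}
Let $\ell$ be a prime not dividing $n$; we allow $\ell=p$. Then some element of
$\gal(\ov F/F)$ acts on $A[\ell]$ as a non-trivial symplectic transvection whose
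fixed hyperplane is $A[\ell]\cap\ker u$.
\end{lem}

\begin{proof}
We have $A[\ell]\cap\ker u=G[\ell]$. This group, together with the point
$\pi^{n/\ell}y_0^{1/\ell}$, generates $A[\ell]$. Let $F_1=F(G[\ell],y_0^{1/\ell})$,
a field containing $\mu_\ell$. It suffices to show that $\pi^{1/\ell}\notin F_1$.
Indeed, an automorphism which fixes $F_1$ and moves $\pi^{1/\ell}$ fixes $G[\ell]$,
and multiplies the remaining generator by a non-trivial element of
$\mu_\ell\subset G[\ell]$.

Now $F_1$ is generated by the points of a finite flat group scheme over $\oo_F$
killed by $\ell$, namely the $\ell$-torsion of the $1$-motive
$[\Z\xrightarrow{y_0}G]$. If $\ell\ne p$, then $F_1/F$ is unramified and we are
done. Suppose $\ell=p$, and let $e$ be the absolute ramification index of $F$.
By Fontaine's theorem \cite[Th\'eor\`eme A]{fontaine}, the ramification group
$\gal(\ov F/F)^w$, in the usual upper numbering, fixes $F_1$ for all
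$w>\frac{e\ell}{\ell-1}-1$. On the other hand, the extension $F(\pi^{1/\ell})/F$ has
its ramification break at $\frac{e\ell}{\ell-1}$, this being the valuation of
$\zeta_\ell-1$ when that of $\pi^{1/\ell}$ is $1$. Hence $\pi^{1/\ell}\notin F_1$.
\end{proof}

Next let $L$ be a symmetric rigidified line bundle defining the polarization, and
let $M=L^{\otimes D}$ carry its canonical metric $\|\cdot\|$. We work over $\C_p$,
and use the following description of the sections of $M$; see
\cite[\S\S4--5]{bl}, \cite[Ch.~II]{fc}, and, for the metric, \cite{djs}. The
pull-back of $M$ to $G^{\rm an}$ is also the pull-back of a line bundle $N$ on $B$,
whose class is $D$ times the principal polarization. Decomposing under the action
of $\Gm$, a section $s\in H^0(A,M)$ has a Fourier expansion with coefficients
\[
s_k\in H^0(B,N\otimes P^{k}),\qquad k\in\Z .
\]
Here $P\in{\rm Pic}^0(B)$ is determined by the extension $G$. Each of these spaces
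has dimension $D^{g-1}$, and carries the supremum norm $\|\cdot\|_B$ of its
integral model. For a real constant $b$ independent of $s$, and for every
$w\in\Q$, we have
\begin{equation}\label{fourier}
\sup_{u(x)=w}\|s(x)\|=\max_{k\in\Z}\ \|s_k\|_B\,|q|^{(k+b)w+Dw^2/2}.
\end{equation}
For $g=1$ this is the familiar formula for the size of a theta function on a Tate
curve.

\begin{lem}\label{lem:small}
Suppose $D\ge4$. There is a subspace $W\subset H^0(A,M)$, of dimension at least
$D^g/4$, with the following property. If $s\in W$ satisfies $\|s(x)\|\le1$ whenever
$u(x)\in\frac1D\Z$, then
\[
\|s(x)\|\le|q|^{D/64}\qquad\text{whenever }u(x)=0 .
\]
\end{lem}

\begin{proof}
Let $W$ be defined by the conditions $s_k=0$ for $|k+b|\le D/4$. There are at most
$D/2+1\le3D/4$ such integers $k$, so $\dim W\ge D^g-\frac34D\cdot D^{g-1}$.

Let $s$ be as in the statement, and suppose $|k+b|>D/4$. Choose $w\in\frac1D\Z$ with
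$|Dw+k+b|\le\frac12$. By (\ref{fourier}) we have $\|s_k\|_B\le|q|^{m}$, where
\[
m=-(k+b)w-\frac{Dw^2}2=\frac{(k+b)^2-(Dw+k+b)^2}{2D}
\ge\frac D{32}-\frac1{8D}\ge\frac D{64}.
\]
Now apply (\ref{fourier}) with $w=0$.
\end{proof}

\section{A determinant estimate}\label{sec:det}

Throughout this section $A$ is a geometrically simple, principally polarized
abelian variety of dimension $g$ over a number field $K$. Implied constants depend
only on $g$. Fix a symmetric rigidified line bundle $L$ over $\ov K$ which defines
the polarization. For a nodal prime $\p$, let $n_\p$ be the number of geometric
components. For a set $S$ of nodal primes, put
\[
\nu(S)=\frac1{[K:\Q]}\sum_{\p\in S}n_\p\log N\p .
\]
This number does not change if we extend $K$ and replace $S$ by the set of primes
above it. By de Jong and Shokrieh \cite[Theorem A]{djs}, $h_F(A)$ is, up to an
additive constant depending on $g$, a sum of non-negative terms. Each nodal prime
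contributes a fixed positive multiple of $n_\p\log N\p/[K:\Q]$ to this sum. Hence
\begin{equation}\label{total}
\nu(S)\ll h(A).
\end{equation}
We shall improve on (\ref{total}) when a large subgroup lies on the identity
component at every prime of $S$.

\subsection{Subgroups on the identity component}

The first lemma is a simple case of the zero estimates of Masser--W\"ustholz and
Philippon \cite{philippon}. We include the proof.

\begin{lem}\label{lem:zero}
If a non-zero section of $L^{\otimes D}$ vanishes on a finite subgroup
$\Gamma\subset A(\ov K)$, then $\#\Gamma\le g!\,D^g$.
\end{lem}

\begin{proof}
Let $\Theta$ be the divisor of the section, and put
$Z=\bigcap_{\gamma\in\Gamma}(\Theta-\gamma)$. This is a non-empty, proper closed
subset of $A$, stable under $\Gamma$. Let $X$ be an irreducible component of $Z$ of
maximal dimension, and let
\[
T=\{a\in A:X+a\subset Z\}=\bigcap_{x\in X,\ \gamma\in\Gamma}(\Theta-x-\gamma).
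\]
Then $\Gamma\subset T$. For $a\in T$ the translate $X+a$ is a component of $Z$, so
$T$ is a finite union of cosets of the stabilizer of $X$. Since $A$ is simple, this
stabilizer is finite, and so is $T$.

Consequently any subvariety of positive dimension meets one of the divisors
$\Theta-x-\gamma$ properly. Begin with the cycle $[A]$, and repeatedly intersect
each component with such a divisor. After $g$ steps we have an effective
zero-cycle of degree $\Theta^g=g!\,D^g$ whose support contains $T$.
\end{proof}

\begin{prop}\label{prop:det}
Let $\Gamma\subset A(K)$ be a finite subgroup, and let $D\ge4$ be an integer with
$g!\,D^g<\#\Gamma$. Let $S$ be a set of nodal primes at each of which $\Gamma$
reduces into the identity component. Then
\[
\nu(S)\ll\frac{h(A)+\log D}{D}.
\]
\end{prop}

\begin{proof}
Put $M=L^{\otimes D}$, so that $h^0(A,M)=D^g$. We are free to enlarge $K$. We use
the following theorem of Moret-Bailly and Bost \cite[\S4]{bost}. After a finite
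extension of $K$, there are a semistable group scheme $\mathcal X/\oo_K$ with
generic fiber $A$ (its fibers need not be connected) and a cubical hermitian line
bundle $\mathcal M$ on $\mathcal X$ extending $M$, such that
\begin{itemize}
\item[(i)] every $x\in\Gamma\cup A[D]$ extends to a section of $\mathcal X$, and
$x^*\mathcal M$ has arithmetic degree $0$, the N\'eron--Tate height of $x$;
\item[(ii)] the module $\mathcal E=H^0(\mathcal X,\mathcal M)$, with the $L^2$-norms
for the Haar probability measures, satisfies
\[
\frac{\widehat{\deg}\,\mathcal E}{[K:\Q]\,D^g}
=-\frac12h_F(A)+\frac g4\log D+O(1).
\]
\end{itemize}
Since $\mathcal M$ is cubical, the norm which it defines at an integral point of
$\mathcal X$ is the canonical one.

By Lemma \ref{lem:zero}, evaluation on $\Gamma$ is injective on $H^0(A,M)$. So there
are $D^g$ points $x_i\in\Gamma$ for which the evaluation map
\[
\phi:\mathcal E\longrightarrow\bigoplus_ix_i^*\mathcal M
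\]
is an isomorphism over $K$. The target has degree $0$. Writing
$d_v=[K_v:\Q_v]/[K:\Q]$, we get from (ii) and the product formula that
\begin{equation}\label{product}
\sum_vd_v\log\|\det\phi\|_v=\frac{\widehat{\deg}\,\mathcal E}{[K:\Q]}
\ge-O\bigl(D^gh(A)\bigr).
\end{equation}
We bound the left side from above, place by place.

\medskip\noindent
\framebox{{\bf Case:} $v$ finite, $v\notin S$}\quad
The map $\phi$ is integral, so $\|\det\phi\|_v\le1$.

\medskip\noindent
\framebox{{\bf Case:} $v\in S$}\quad
Extend scalars to the valuation ring of $\C_p$. The integral points of $\mathcal X$
form a group containing $\ker u$ and $A[D]$. They therefore include every $x$ with
$u(x)\in\frac1D\Z$, and each $s\in\mathcal E$ has norm at most $1$ at these points.
Choose a basis of $\mathcal E$ which begins with a basis of $\mathcal E\cap W$, where
$W$ is as in Lemma \ref{lem:small}. Since $u(x_i)=0$ for all $i$, the matrix of
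$\phi$ has at least $D^g/4$ columns whose entries have norm at most
$|q|_v^{D/64}$. All other entries have norm at most $1$. Thus
$\|\det\phi\|_v\le|q|_v^{D^{g+1}/256}$, and
\begin{equation}\label{gain}
\sum_{v\in S}d_v\log\|\det\phi\|_v\le-\frac{D^{g+1}}{256}\,\nu(S).
\end{equation}

\medskip\noindent
\framebox{{\bf Case:} $v$ archimedean}\quad
Let $\rho_v$ be the length of the shortest non-zero period of $A(\ov K_v)$ for the
Riemann form of $L$. Take linear coordinates $z$, centered at a given point $x$, in
which the Riemann form of $M$ is the standard hermitian form. In these coordinates
$A$ has volume $D^g$, and the open ball of radius $\min\{1,\rho_v/2\}$ embeds in $A$.
Moreover $\|s\|^2=|f(z)|^2e^{-\pi|z|^2}$ with $f$ holomorphic. The mean value
inequality on this ball gives
\[
\|s(x)\|^2\ll D^g\max\{1,\rho_v^{-2}\}^g\,\|s\|_{L^2}^2 .
\]
By Hadamard's inequality, $\log\|\det\phi\|_v\le O\bigl(D^g(\log D+\rho_v^{-2})\bigr)$.
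Masser's matrix lemma (see \cite{autissier}) states that
$\sum_{v|\infty}d_v\rho_v^{-2}\ll h(A)$. Hence
\begin{equation}\label{arch}
\sum_{v|\infty}d_v\log\|\det\phi\|_v\le O\bigl(D^g(h(A)+\log D)\bigr).
\end{equation}

\medskip
The Proposition follows from (\ref{product}), (\ref{gain}) and (\ref{arch}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\ell$ be exceptional. We may assume that $\ell>4^gg!$. Let $D\ge4$ be the
largest integer with $g!\,D^g<\ell$, so that $D\gg\ell^{1/g}$. Divide the nodal
primes into the set $S_0$ of those with $\ell\mid n_\p$ and the set $S_1$ of the
others. By (\ref{total}),
\begin{equation}\label{split}
r(A)\le\frac{\nu(S_0)}\ell+\nu(S_1)\le O\Bigl(\frac{h(A)}\ell\Bigr)+\nu(S_1).
\end{equation}

Put $K'=K(A[\ell])$, and let $S'$ be the set of primes of $K'$ above $S_1$. For
$\mathfrak P\in S'$, let $H_{\mathfrak P}\subset A[\ell]$ be the hyperplane of points
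which reduce to the identity component. By Lemma \ref{lem:trans}, $\gal(K'/K)$
contains a transvection
\[
\tau_{\mathfrak P}:x\longmapsto
x+c_{\mathfrak P}\langle x,w_{\mathfrak P}\rangle w_{\mathfrak P},
\qquad c_{\mathfrak P}\ne0,\quad w_{\mathfrak P}^\perp=H_{\mathfrak P}.
\]
For $\ell$ odd, an irreducible subgroup of $\Sp_{2g}(\F_\ell)$ generated by
transvections is the whole group \cite{mcl}. Since $\ell$ is exceptional, there is
therefore a subspace $V$, different from $0$ and $A[\ell]$, which is stable under
every $\tau_{\mathfrak P}$.

Fix $\mathfrak P\in S'$. If $V\not\subset H_{\mathfrak P}$, then stability under
$\tau_{\mathfrak P}$ forces $w_{\mathfrak P}\in V$, and so
$V^\perp\subset H_{\mathfrak P}$. Thus $S'$ is the union of two sets: on the first
$V$ reduces into the identity component, and on the second $V^\perp$ does. Both
groups have at least $\ell$ elements. Applying Proposition \ref{prop:det} over $K'$
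to each of them, we obtain
\[
\nu(S_1)=\nu(S')\ll\ell^{-1/g}\bigl(h(A)+\log\ell\bigr).
\]
Together with (\ref{split}) and $h(A)\ge1$, this gives
$\ell^{1/g}\ll\sigma(A)\log\ell$. Hence $\ell^{1/g}\ll\sigma(A)\log\sigma(A)$.
\qed

\section{Specializations of symplectic covers}\label{sec:spec}

We now consider a family $\mathcal A\to U$ satisfying (M). Constants may depend on
$\mathcal A$ and $K$. By (M), the geometric $\ell$-adic monodromy group is open in
$\Sp_{2g}(\Z_\ell)$ for every $\ell$, and the arithmetic one is open in
$\GSp_{2g}(\Z_\ell)$. The theorems on a single prime quoted in the introduction take
the following form.
\begin{itemize}
\item[(CT)] \cite[Theorem 1.1]{ct} For every prime $\ell$ there is a constant $C_\ell$
such that, for all but finitely many $\alpha\in U(K)$, the image of $G_\alpha$ in
$\GSp_{2g}(\Z_\ell)$ has index at most $C_\ell$.
\item[(EHK)] \cite{ehk} There is an $\ell_1$ such that each prime $\ell>\ell_1$ is
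exceptional for only finitely many $A_\alpha$ with $\alpha\in U(K)$.
\end{itemize}
By (CT) for one value of $\ell$, all but finitely many $A_\alpha$ are geometrically
simple.

\subsection{From primes to the adelic index}

\begin{lem}\label{lem:adelic}
Let $T\subset U(K)$, and suppose that no prime $\ell>\ell_0$ is exceptional for any
$A_\alpha$ with $\alpha\in T$. Then $I(\alpha)$ is bounded on the complement of a
finite subset of $T$.
\end{lem}

\begin{proof}
We may take $\ell_0$ to be a prime $\ge5$. Discard the finite sets given by (CT) for
$\ell\le\ell_0$. The similitude character is the cyclotomic character, so its image
has index at most $[K:\Q]$. It is therefore enough to bound the index in
$\Sp_{2g}(\widehat\Z)$ of the closed commutator subgroup $G'$ of $G_\alpha$. Write
$G'_1$ and $G'_2$ for the projections of $G'$ to the products of the groups
$\Sp_{2g}(\Z_\ell)$ over $\ell\le\ell_0$ and over $\ell>\ell_0$.

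Let $\ell\le\ell_0$. The group $\GSp_{2g}(\Z_\ell)$ has finitely many open subgroups
of index at most $C_\ell$, and the closed commutator subgroup of each is open in
$\Sp_{2g}(\Z_\ell)$. So the projection of $G'_1$ to each factor has bounded index.
The kernel of reduction modulo $\prod_{\ell\le\ell_0}\ell$ has bounded index in
$G_1'$. It is pronilpotent, and so it is the product of its projections. Hence
$G'_1$ has bounded index.

Let $\ell>\ell_0$. Then $G'$ maps onto the perfect group $\Sp_{2g}(\F_\ell)$. For
$\ell\ge5$, no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ does so
\cite{vigneras}. Thus $G'$ maps onto $\Sp_{2g}(\Z_\ell)$, whose only finite simple
quotient is $\PSp_{2g}(\F_\ell)$. These simple groups are pairwise non-isomorphic,
and they are too large to be quotients of $G_1'$. By Goursat's lemma, $G_2'$ is the
full product and $G'=G'_1\times G'_2$.
\end{proof}

\begin{lem}\label{lem:spread}
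For $\alpha\in U(K)$ we have $h(A_\alpha)\ll h(\alpha)+1$ and
$r(A_\alpha)\ge R(\alpha)-O(1)$.
\end{lem}

\begin{proof}
The first bound is the usual comparison of the Faltings height with a Weil height
on the moduli space \cite[Ch.~V, \S4]{fc}.

For the second, let $Y$ be the complement of $U\cup\Sigma$ in $\PP^1_K$. The identity
component of the N\'eron model is a semiabelian scheme over
$\PP_K^1\smallsetminus Y$. After we invert finitely many primes, the closure $\ov Y$
is disjoint from $\ov\Sigma$, and this scheme extends to a semiabelian scheme over
the complement of $\ov Y$, of toric rank one at every point of $\ov\Sigma$. Suppose
$\alpha$ reduces into $\ov\Sigma$ at one of the remaining primes $\p$. Pulling back
along $\alpha$ gives a semiabelian model of $A_\alpha$ at $\p$ of toric rank one, so
$\p$ is nodal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:family}}

Suppose $R(\alpha)\ge\delta h(\alpha)$. After discarding finitely many $\alpha$, we may
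assume that $A_\alpha$ is geometrically simple and that $h(\alpha)$ is large. Then
Lemma \ref{lem:spread} gives $r(A_\alpha)\ge\delta h(\alpha)/2$, and so
$\sigma(A_\alpha)\ll1+1/\delta$. By Theorem \ref{thm:main} there is an
$\ell_0(\delta)$ such that
\begin{equation}\label{bounded}
\text{every exceptional prime of $A_\alpha$ is at most $\ell_0(\delta)$.}
\end{equation}
Lemma \ref{lem:adelic} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:cases}}

(a) If $\alpha-c$ is $k$-th power free, then $R(\alpha)\ge\frac1k\log|\alpha-c|$.
Apply Theorem \ref{thm:family} with $\delta=1/(2k)$.

\medskip
(b) Let $T$ be the set of $\alpha\in U(\Q)$ with no exceptional prime larger than the
number $\ell_1$ of (EHK). By Lemma \ref{lem:adelic} there is a $C$ such that
$I(\alpha)\le C$ for all but finitely many $\alpha\in T$. We must count the
$\alpha\notin T$.

Fix $\delta>0$. By (\ref{bounded}), and by (EHK) for the primes
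$\ell_1<\ell\le\ell_0(\delta)$, only finitely many $\alpha\notin T$ satisfy
$R(\alpha)\ge\delta h(\alpha)$. Let $F\in\Z[X,Y]$ be a primitive form of degree
$s=\#\Sigma$ whose zeros are the points of $\Sigma$. Write $\alpha=a/b$ in lowest
terms, with $|a|,|b|\le B$. If $R(\alpha)<\delta h(\alpha)$, then $m=F(a,b)$ is a
non-zero integer with $|m|\ll B^s$ and $\rad(m)\le B^\delta$. The number of such $m$
is
\[
\ll B^{(s+1)\delta}\sum_{m\ge1}\frac1{m^\delta\rad(m)}\ll_\delta B^{(s+1)\delta},
\]
since the Euler product of this series converges. As $F$ has at least three distinct
linear factors, Evertse's theorem \cite{evertse} bounds the number of coprime
solutions of $F(a,b)=m$ by $C_3^{1+\omega(m)}$. Here $C_3$ depends only on $s$, and
$\omega(m)$ is the number of prime factors of $m$. This bound is
$O_\delta(B^\delta)$. Take $\delta=\varepsilon/(s+2)$.

\medskip
(c) Let $\mu$ be an automorphism of $\PP^1$ over $K(\Sigma)$ which carries three nodal
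points to $0,1,\infty$. Apart from a fixed finite set, every prime at which
$\mu(\alpha)$ reduces to $0$, $1$ or $\infty$ lies over a prime counted in $R(\alpha)$.
The weak $abc$ conjecture, applied to $\mu(\alpha)$, gives
$h(\alpha)\ll R(\alpha)+1$. So for some $\delta>0$, all but finitely many
$\alpha\in U(K)$ satisfy the condition of Theorem \ref{thm:family}. \qed

\section{Hyperelliptic families}\label{sec:hyper}

In the presence of a nodal point, hypothesis (M) is easy to check. The following
lemma is well known.

\begin{lem}\label{lem:dense}
If the generic fiber of $\mathcal A$ is geometrically simple and $\Sigma$ is
non-empty, then {\rm(M)} holds.
\end{lem}

\begin{proof}
Pass to a finite cover of $U_\C$ over which the Zariski closure $H$ of the monodromy
group is connected. Then $H$ is semisimple \cite[\S4.2]{deligne}, and it contains a
transvection defined over $\Q$. Write the monodromy representation over $\C$ as a sum
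of irreducibles. The transvection acts non-trivially on exactly one summand. That
summand is therefore an isotypic component, and it is defined over $\Q$. By
\cite[\S4.2]{deligne} it is a subvariation of Hodge structure, so by simplicity it is
the whole space. Finally, a connected irreducible subgroup of $\Sp_{2g}(\C)$ which
contains a transvection is $\Sp_{2g}(\C)$ \cite[Ch.~1]{katz}.
\end{proof}

Let $\lambda(x,t)\in K[x,t]$ have degree $n\ge5$ in $x$, constant leading coefficient,
and Galois group $S_n$ over $\ov K(t)$. Let $A_\alpha$ be the Jacobian of the curve
$y^2=\lambda(x,\alpha)$. Its $2$-division field is the splitting field of
$\lambda(x,\alpha)$. So the question studied in \cite{hw} is the first level of the one
considered here. Call $c\in\ov K$ a \emph{node} of $\lambda$ if $\lambda(x,c)$ has one
double root and $n-2$ simple roots.

\begin{thm}\label{thm:hyper}
{\rm(a)} If $\lambda$ has at least three nodes, then parts {\rm(b)} and {\rm(c)} of
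Theorem \ref{thm:cases} apply to the Jacobians $A_\alpha$.

{\rm(b)} Fix $n\ge5$, and let $\lambda=L_n^{(t)}(x)$ be the generalized Laguerre
polynomial, over $\Q$. There is a constant $C(n)$ such that $I(\alpha)\le C(n)$ for all
but finitely many integers $\alpha$ with $\alpha+2$ squarefree.
\end{thm}

\begin{proof}
By Zarhin's theorem \cite{zarhin}, the generic Jacobian has geometric endomorphism ring
$\Z$, so it is geometrically simple. At a node of $\lambda$ the curve degenerates to an
irreducible curve with one ordinary double point. A node is thus a nodal point of the
family, and Lemma \ref{lem:dense} gives (M). This proves (a).

The Laguerre polynomial has geometric Galois group $S_n$, and $t=-2$ is a node
\cite{hw}. So (b) follows from Theorem \ref{thm:cases}(a).
\end{proof}

\begin{remark}
Part (a) covers $y^2=f(x)-t$ whenever $f$ has degree $n\ge5$ and $n-1$ distinct critical
values. The Laguerre family has only one node, and we do not know whether the condition
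on $\alpha+2$ in part (b) can be dropped.
\end{remark}

\end{document}
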